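\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The planar pinching formula by Fubini's theorem]
{A Real-Variable Proof of the Planar Pinching Formula
and the Corrected BMV Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A22, 47A55; Secondary 15A42, 47A63}
\keywords{spectral pinching, positive planar measure,
corrected BMV conjecture, logarithmic determinant, Fubini's theorem}

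\begin{document}
\begin{abstract}
We give a short real-variable proof of the theorem of Dinh, Le and
Vuong on spectral pinching. Their theorem states that, if $A,B$ are
Hermitian and $D$ is the pinching of $B$ by $A$, then
\[
\Tr f(xA+yB)-\Tr f(xA+yD)
=y^2\int_{\R^2}f''(xa+yb)\,d\zeta_{A,B}(a,b),
\]
where $\zeta_{A,B}$ has an explicit nonnegative density. We integrate
the logarithm of a quotient of two determinants in both orders.
The exchange is legitimate because pinching a Hermitian matrix $S$
moves the eigenvalues of $A+uS$ by only $O(u^2)$. The proof needs no
holomorphic selection of eigenvalues, no Herglotz representation, and
no analysis of atoms or singular parts. The corrected
Bessis--Moussa--Villani conjecture and Stahl's theorem follow.
\end{abstract}
\maketitle

\section{Introduction}

While studying quantum partition functions, Bessis, Moussa and Villani
(BMV) asked whether $t\mapsto\Tr e^{B-tA}$ is the Laplace transform of
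a positive measure whenever $A\ge0$ and $B$ is Hermitian \cite{BMV}.
Let $\mathcal A_{n,m}(A,B)$ be the mean of the traces of the
$\binom{n+m}{m}$ products with $n$ factors $A$ and $m$ factors $B$.
Lieb and Seiringer \cite{LS} recast the question as the inequality
$\mathcal A_{n,m}(A,B)\ge0$ for $A,B\ge0$. Stahl \cite{Stahl} answered
it by working on the Riemann surface of the eigenvalues, and Eremenko
\cite{Eremenko} shortened his argument.

After the proposed bound $\mathcal A_{n,m}(A,B)\le\Tr(A^nB^m)$ had been
refuted \cite{Cha}, Dinh \cite{Dinh} turned to the spectral pinching
\[
E_A(B)=\sum_{\alpha\in\spec A}P_\alpha BP_\alpha,
\]
where the $P_\alpha$ are the eigenprojections of $A$. His
\emph{corrected BMV conjecture} is the inequality
\begin{equation}\label{eq:intro-bmv}
\mathcal A_{n,m}(A,B)\ge\mathcal A_{n,m}\bigl(A,E_A(B)\bigr),
\qquad A,B\ge0.
\end{equation}
Dinh, Le and Vuong \cite{DLV} deduced it from a much stronger result.
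For Hermitian $A,B$ and $D=E_A(B)$, they found an explicit positive
measure $\zeta_{A,B}$ with
\begin{equation}\label{eq:intro-planar}
\Tr f(xA+yB)-\Tr f(xA+yD)
=y^2\int_{\R^2}f''(xa+yb)\,d\zeta_{A,B}(a,b).
\end{equation}

The difficulty of their proof lies in \cite[Lemma~3.2]{DLV}. There the
eigenvalues of $S(zI-A)^{-1}$ in one half-plane are summed, and Riesz
projections are used to show that the sum is holomorphic and to expand
it at infinity. The Herglotz theorem then supplies a measure. Its atoms
are computed, its density is found by Stieltjes inversion, and a
singular continuous part is excluded by means of algebraic functions.
P\u{a}unescu, R\u{a}dulescu and Thom \cite{PRT} constructed this scalar
measure in finite von Neumann algebras. Dinh, Ho and Le \cite{DHL} used
it, with a lower bound for the atoms and a computation of moments, to
extend \eqref{eq:intro-planar} to that setting. Their proof thus rests
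on the same complex analysis.

We prove the full matrix theorem, including the formula for the
density, by one exchange of integrals. Write $\Lambda(M)$ for the sum
of the absolute values of the imaginary parts of the eigenvalues of
$M$. The theorem reduces to the identity
\begin{equation}\label{eq:intro-sum}
\int_\R\Lambda\bigl(S(A-aI)^{-1}\bigr)\,da
=\pi\bigl(\Tr|S|-\Tr|E_A(S)|\bigr)
\end{equation}
for Hermitian $A,S$. To obtain it, we consider
\[
G(u,a)=\log\left|\frac{\det(A+uS-aI)}{\det(A+uE_A(S)-aI)}\right|.
\]
Integrating $G$ against $du/u^2$ produces the integrand in
\eqref{eq:intro-sum}. Integrating $G$ in $a$ against a Poisson kernel
replaces $a$ by $iR$, because both determinants have real roots in $a$.
Fubini's theorem and the limit $R\to\infty$ give \eqref{eq:intro-sum}.
Besides basic integration theory, we need only the continuity of
eigenvalues and Weyl's perturbation inequality. Multiple eigenvalues
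and singular matrices require no separate treatment.

The idea of expressing $\Lambda$ as an integral of a logarithmic
determinant comes from Hein\"avaara's construction of tracial joint
spectral measures \cite{Hein}. In his work it occurs inside a
distributional Fourier transform, together with cutoffs and eigenvalue
asymptotics near singular lines. Long \cite[Section~2]{Long} combines
Hein\"avaara's theorem with Jensen's formula for determinants and
Fubini's theorem to compare $A,B$ with the eigenvalues of $A+iB$.
The step that is new here, to our knowledge, is the division by the
determinant of the pinched pencil. It makes the double integral
absolutely convergent, so that no singular term has to be found.

The scalar integrals are evaluated in Section~\ref{sec:oned}, and the
theorem is proved in Section~\ref{sec:pinching}. In
Section~\ref{sec:bmv} we deduce \eqref{eq:intro-bmv} and Stahl's
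theorem. Section~\ref{sec:herglotz} explains what has become of the
Herglotz measure.

\subsection*{Declaration of AI-assisted research and writing}
The argument and the text were produced by an AI model (Claude).
They have not been refereed or machine-checked.

\section{One-dimensional logarithmic integrals}\label{sec:oned}

For $R>0$, let
\[
\rho_R(a)=\frac{R}{\pi(a^2+R^2)}
\]
be the Poisson kernel. The following formulas are classical, and we
verify them for completeness.

\begin{lemma}\label{lem:scalar}
There is a finite constant $c_0$ such that, for all
$\lambda\in\mathbb C$ and $\mu,\nu\in\R$,
\begin{align}
\int_0^\infty\log|1-u^2\lambda^2|\,\frac{du}{u^2}
&=\pi|\Im\lambda|,\label{eq:im}\\
\int_\R\log|\mu-a|\,\rho_R(a)\,da&=\log|\mu-iR|,\label{eq:poisson}\\
\left\|\log\Bigl|\frac{\mu-a}{\nu-a}\Bigr|\right\|_{L^{3/2}(\R,\,da)}
&=c_0|\mu-\nu|^{2/3}.\label{eq:scaling}
\end{align}
The first two integrals converge absolutely.
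\end{lemma}

\begin{proof}
With $t=1/u$, the first integral becomes
$\int_0^\infty\log|1-\lambda^2/t^2|\,dt$. The integrand has only
logarithmic singularities and is $O(t^{-2})$ at infinity. For
$\lambda=1$ it has the primitive
\[
(t+1)\log(t+1)+(t-1)\log|t-1|-2t\log t,
\]
which tends to zero at $0$ and at $\infty$. By scaling, the integral
vanishes for every real $\lambda$. For $\lambda=p+iq$ with $q\ne0$,
subtracting the integral for $p$ leaves
\[
\int_\R\log\Bigl|\frac{t-\lambda}{t-p}\Bigr|\,dt
=\frac12\int_\R\log\Bigl(1+\frac{q^2}{s^2}\Bigr)ds
=\int_\R\frac{q^2\,ds}{s^2+q^2}=\pi|q|.
\]

For \eqref{eq:poisson}, put $a=R\tan\theta$, so that
$\rho_R(a)\,da=d\theta/\pi$. For a suitable $\theta_0$,
\[
\log|\mu-a|=\log|\mu-iR|+\log|\cos(\theta+\theta_0)|-\log|\cos\theta|.
\]
The last two terms have the same finite integral over a period.

For \eqref{eq:scaling}, assume $\mu\ne\nu$ and put $a=\nu+(\mu-\nu)s$.
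Then $c_0$ is the $L^{3/2}$ norm of $\log|1-1/s|$. It is finite, since
this function has logarithmic singularities and is $O(1/|s|)$ at
infinity.
\end{proof}

\section{Spectral pinching and the positive planar measure}
\label{sec:pinching}

All matrices are $d\times d$. We abbreviate $A-zI$ to $A-z$, and denote
the operator, trace and Hilbert--Schmidt norms by $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$. If $M$ has eigenvalues
$\lambda_1,\dots,\lambda_d$, repeated according to algebraic
multiplicity, put
\[
\Lambda(M)=\sum_{j=1}^d|\Im\lambda_j|.
\]
For real $x,y$ and Hermitian $H$, it is immediate that
\begin{equation}\label{eq:rules}
\Lambda(xI+yM)=|y|\Lambda(M),\qquad
\Lambda(H)=0,\qquad \Lambda(iH)=\|H\|_1.
\end{equation}
We quote two textbook facts. The unordered $d$-tuple of eigenvalues
depends continuously on the matrix \cite[Section~VI.1]{Bhatia}, so
$\Lambda$ is continuous. By Weyl's inequality
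\cite[Corollary~III.2.6]{Bhatia}, the $j$th largest eigenvalues of two
Hermitian matrices $H,H'$ differ by at most $\|H-H'\|$.

Given Hermitian $A,B$, let $D=E_A(B)$ and define
\[
k_{A,B}(a,b)=\frac1{2\pi}\Lambda\bigl((B-b)(A-a)^{-1}\bigr),
\qquad
d\zeta_{A,B}=k_{A,B}(a,b)\,da\,db.
\]
The density is nonnegative and continuous for $a\notin\spec A$, and we
set it equal to zero for $a\in\spec A$. Our goal is the following
result.

\begin{theorem}[Dinh, Le and Vuong {\cite[Theorem~3.1]{DLV}}]
\label{thm:main}
Let $A,B$ be Hermitian. Then $\zeta_{A,B}$ is a finite positive measure
whose support lies in
\[
W(A,B)=\{(\xi^*A\xi,\xi^*B\xi):\xi\in\mathbb C^d,\ \|\xi\|=1\},
\]
and hence in $[\lambda_{\min}(A),\lambda_{\max}(A)]\times
[\lambda_{\min}(B),\lambda_{\max}(B)]$. If $x,y\in\R$ and $f$ is of
class $C^2$ on an interval that contains $\spec(xA+yB)$, then
\begin{equation}\label{eq:main}
\Tr f(xA+yB)-\Tr f(xA+yD)
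=y^2\int_{\R^2}f''(xa+yb)\,d\zeta_{A,B}(a,b).
\end{equation}
The total mass of $\zeta_{A,B}$ is $\frac12\|B-D\|_2^2$, and it is zero
exactly when $AB=BA$.
\end{theorem}

Two lemmas prepare the proof. In both of them $A$ and $S$ are
Hermitian and $T=E_A(S)$. For real $u$, let $\mu_j(u)$ and $\nu_j(u)$
be the $j$th largest eigenvalues of $A+uS$ and $A+uT$, respectively.

\begin{lemma}\label{lem:close}
There is a constant $C$ with $|\mu_j(u)-\nu_j(u)|\le C\min(|u|,u^2)$
for all $j$ and $u$.
\end{lemma}

\begin{proof}
For $|u|\ge1$, use Weyl's inequality. Next, the matrix
$K=\sum_{\alpha\ne\beta}P_\alpha SP_\beta/(\alpha-\beta)$ satisfies
$K^*=-K$ and $AK-KA=S-T$. Hence $e^{uK}$ is unitary and, for $|u|\le1$,
\[
e^{uK}(A+uS)e^{-uK}=A+u(S+KA-AK)+O(u^2)=A+uT+O(u^2).
\]
Weyl's inequality applies again.
\end{proof}

\begin{lemma}\label{lem:sum}
We have
\[
\int_\R\Lambda\bigl(S(A-a)^{-1}\bigr)\,da
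=\pi\bigl(\|S\|_1-\|T\|_1\bigr).
\]
\end{lemma}

\begin{proof}
For $z\in\mathbb C\setminus\spec A$, factor the quotient of
$\det(A+uS-z)$ and $\det(A+uT-z)$ in two ways:
\[
G(u,z):=\log\left|\frac{\det\bigl(I+uS(A-z)^{-1}\bigr)}
{\det\bigl(I+uT(A-z)^{-1}\bigr)}\right|
=\sum_{j=1}^d\log\left|\frac{\mu_j(u)-z}{\nu_j(u)-z}\right|.
\]
For each $z$, this is defined for all but finitely many $u$. Apply
\eqref{eq:im} to the eigenvalues of $S(A-z)^{-1}$ and $T(A-z)^{-1}$ in
the first expression, and \eqref{eq:poisson} to each term of the
second. This gives
\begin{align}
\frac1\pi\int_0^\infty\bigl[G(u,z)+G(-u,z)\bigr]\frac{du}{u^2}
&=\Lambda\bigl(S(A-z)^{-1}\bigr)-\Lambda\bigl(T(A-z)^{-1}\bigr),
\label{eq:in-u}\\
\int_\R G(u,a)\rho_R(a)\,da&=G(u,iR).\label{eq:in-a}
\end{align}
If $z=a$ is real, the last term in \eqref{eq:in-u} is zero, because
$T$ commutes with $A$ and so $T(A-a)^{-1}$ is Hermitian.

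By H\"older's inequality, \eqref{eq:scaling} and Lemma~\ref{lem:close},
\[
\int_\R|G(u,a)|\,\rho_R(a)\,da
\le c_0\|\rho_R\|_{L^3}\sum_{j=1}^d|\mu_j(u)-\nu_j(u)|^{2/3}
\le C_R\min\bigl(|u|^{2/3},|u|^{4/3}\bigr).
\]
The right side is integrable over $\R$ against $du/u^2$. We may
therefore integrate \eqref{eq:in-u}, with $z=a$, against
$\rho_R(a)\,da$ and use Fubini's theorem. By \eqref{eq:in-a}, the left
side becomes the left side of \eqref{eq:in-u} at $z=iR$. Thus
\begin{equation}\label{eq:smoothed}
\int_\R\Lambda\bigl(S(A-a)^{-1}\bigr)\rho_R(a)\,da
=\Lambda\bigl(S(A-iR)^{-1}\bigr)-\Lambda\bigl(T(A-iR)^{-1}\bigr).
\end{equation}

Multiply by $\pi R$ and let $R\to\infty$. On the left,
$\pi R\rho_R(a)$ increases to $1$, and monotone convergence applies.
On the right, $R(A-iR)^{-1}\to iI$. By \eqref{eq:rules} and the
continuity of $\Lambda$, the limit there is
$\pi\bigl(\Lambda(iS)-\Lambda(iT)\bigr)=\pi(\|S\|_1-\|T\|_1)$.
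\end{proof}

\begin{remark}
The conjugation in Lemma~\ref{lem:close} is a standard device of
degenerate perturbation theory, known as the Schrieffer--Wolff
transformation \cite{SW}. Lemma~\ref{lem:sum} is equivalent to the
marginal identity of \cite{DLV}, and only its proof is new. The passage
from that identity to \eqref{eq:main}, by a shear and Taylor's formula,
also follows \cite{DLV}. The support argument below has a close
analogue in \cite[Section~2]{Long}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $k=k_{A,B}$ and $\zeta=\zeta_{A,B}$.

\emph{The support.}
If $k(a,b)>0$, then $(B-b)\xi=\lambda(A-a)\xi$ for some nonreal
$\lambda$ and some unit vector $\xi$. The numbers $\xi^*(B-b)\xi$ and
$\xi^*(A-a)\xi$ are real, and the first is $\lambda$ times the second.
Both therefore vanish, so $(a,b)$ lies in the compact set $W(A,B)$.

\emph{The trace formula.}
Put $X=xA+yB$, $Y=xA+yD=E_A(X)$ and
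$J=[\lambda_{\min}(X),\lambda_{\max}(X)]$. On $W(A,B)$ we have
$xa+yb\in J$. Since $E_A$ preserves order, trace and the identity
matrix, we also have $\spec Y\subset J$ and $\Tr Y=\Tr X$.

Let $y\ne0$ and $c\in\R$. On the line $xa+yb=c$,
\[
(X-c)(A-a)^{-1}=xI+y(B-b)(A-a)^{-1}.
\]
Hence \eqref{eq:rules} and Lemma~\ref{lem:sum}, with $S=X-c$, give
\[
|y|\int_\R k\Bigl(a,\frac{c-xa}{y}\Bigr)\,da
=\frac12\bigl(\|X-c\|_1-\|Y-c\|_1\bigr)=:h(c).
\]
By the substitution $c=xa+yb$ and Tonelli's theorem,
\begin{equation}\label{eq:push}
y^2\int_{\R^2}g(xa+yb)\,d\zeta(a,b)=\int_J g(c)h(c)\,dc
\end{equation}
for every Borel function $g\ge0$ on $J$. As $h$ is continuous, the
choice $g=1$ shows that $\zeta$ is finite. By linearity,
\eqref{eq:push} then holds for $g=f''$.

The function $v\mapsto f(v)-\frac12\int_J|v-c|f''(c)\,dc$ has zero
second derivative on $J$, so it is affine there. Its sums over the
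eigenvalues of $X$ and of $Y$ are equal, because $\Tr X=\Tr Y$. In
other words,
\[
\Tr f(X)-\Tr f(Y)=\int_J f''(c)h(c)\,dc.
\]
Together with \eqref{eq:push}, this proves \eqref{eq:main} for
$y\ne0$. For $y=0$, both sides of \eqref{eq:main} are zero.

\emph{The mass.}
Take $f(v)=v^2/2$ and $(x,y)=(0,1)$. Since $\Tr(BD)=\Tr D^2$, we get
\[
\zeta(\R^2)=\tfrac12(\Tr B^2-\Tr D^2)=\tfrac12\|B-D\|_2^2.
\]
This is zero exactly when $B=E_A(B)$, that is, when $AB=BA$.
\end{proof}

\section{The corrected BMV conjecture and Stahl's theorem}
\label{sec:bmv}

The two results below are due to Dinh, Le and Vuong
\cite[Theorem~4.2]{DLV} and to Stahl \cite{Stahl}, respectively. We
include the short deductions, the first of which follows \cite{DLV}, so
that both receive complete real-variable proofs.

\begin{corollary}
Inequality \eqref{eq:intro-bmv} holds for all $n,m\ge0$. It is strict
exactly when $m\ge2$ and $AB\ne BA$.
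\end{corollary}

\begin{proof}
The two sides agree for $m=0$, and also for $m=1$ since
$\Tr(A^nB)=\Tr(A^nD)$. For $m\ge2$, put $f(v)=v^{n+m}$ in
\eqref{eq:main} and extract the coefficient of $x^ny^m$. The identity
$(n+m)(n+m-1)\binom{n+m-2}{m-2}=m(m-1)\binom{n+m}{m}$ yields
\[
\mathcal A_{n,m}(A,B)-\mathcal A_{n,m}(A,D)
=m(m-1)\int_{\R^2}a^nb^{m-2}\,d\zeta_{A,B}(a,b).
\]
For $A,B\ge0$, the measure $\zeta_{A,B}$ is supported in
$[0,\infty)^2$ and has a density. So the integrand is positive
$\zeta_{A,B}$-almost everywhere, and the integral is positive unless
$\zeta_{A,B}=0$.
\end{proof}

\begin{corollary}
If $A\ge0$ and $B$ is Hermitian, then $t\mapsto\Tr e^{B-tA}$ is the
Laplace transform of a finite positive measure on
$[\lambda_{\min}(A),\lambda_{\max}(A)]$.
\end{corollary}

\begin{proof}
Use \eqref{eq:main} with $f=\exp$ and $(x,y)=(-t,1)$. As $D$ commutes
with $A$,
\[
\Tr e^{B-tA}=\sum_{\alpha\in\spec A}e^{-t\alpha}\Tr(P_\alpha e^D)
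+\int_{\R^2}e^{-ta}e^b\,d\zeta_{A,B}(a,b),
\]
and each $\Tr(P_\alpha e^D)$ is positive.
\end{proof}

\section{Relation with the Herglotz construction}\label{sec:herglotz}

Nothing in this section is needed above. Since $T=E_A(S)$ is block
diagonal with blocks $P_\alpha SP_\alpha$, the last term of
\eqref{eq:smoothed} can be computed. The identity then reads
\[
\Lambda\bigl(S(A-iR)^{-1}\bigr)
=\int_\R\Lambda\bigl(S(A-a)^{-1}\bigr)\rho_R(a)\,da
+\pi\sum_{\alpha\in\spec A}\|P_\alpha SP_\alpha\|_1\,\rho_R(\alpha).
\]
Translating $A$ by real scalars gives the corresponding formula at
every point of the upper half-plane. Thus
$z\mapsto\Lambda(S(A-z)^{-1})$ is the Poisson integral of $\pi$ times
the measure
\[
\frac1\pi\Lambda\bigl(S(A-a)^{-1}\bigr)\,da
+\sum_{\alpha\in\spec A}\|P_\alpha SP_\alpha\|_1\,\delta_\alpha.
\]
In the notation of \cite[Lemma~3.2]{DLV}, this measure is
$\nu_{S,A}+\nu_{-S,A}$. In that lemma, existence, the density, the
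atoms and the absence of a singular continuous part are established one
after another. Here they all come from \eqref{eq:smoothed}, with the
atoms supplied by the denominator of $G$.

Lemma~\ref{lem:close} uses the gaps between the eigenvalues of $A$, and
the argument as given concerns matrices only. For the extension to
finite von Neumann algebras, see \cite{PRT,DHL}.

\end{document}
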